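\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\point}[1]{\par\medskip\refstepcounter{theorem}\noindent\textbf{\thetheorem.\ #1}\ }
\newcommand{\Astar}{A^{*}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Knuth--Bendix: convergence and stopping]
{Knuth--Bendix with Infinitely Many Rules: Convergence, and Knowing When to Stop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a completion procedure for finitely presented groups which stabilizes
exactly when the group has some regular confluent set of
\textit{shortlex}-reducing rules. The procedure of Epstein and Sanders needs
the set of minimal rules to be regular. We show that this is a strictly stronger
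condition, which answers a question of theirs. Our procedure also stops, with a
proof that its output is confluent, on every presentation with the falsification
by fellow traveller property. The main tool is a finite certificate that the
words of a regular language are geodesic. It follows that the falsification by
fellow traveller property can be verified from a presentation, and that one
algorithm solves the word problem in all groups which have it.
\end{abstract}

\maketitle

\section{Introduction}

A computer working from a presentation can prove that two words are equal, simply
by waiting until the equality turns up. It has no such general method of proving
that two words are different. The Knuth--Bendix process supplies a method whenever
it ends with a finite confluent set of rules. For many quite ordinary infinite
groups it does not end.

Epstein and Sanders \cite{ES1} showed how to run the process with an infinite set
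of rules held in a two-variable automaton. Their main theorem says that the
automaton stabilizes if the group is \textit{shortlex}-automatic. In the later
version \cite{ES2} the hypothesis is weakened to regularity of the set of minimal
rules, which is also necessary for their procedure to succeed. This is the
strongest result of its kind known to us. It leaves two difficulties, both raised
in \cite{ES2}.

The first is that a group might have a regular confluent set of rules although its
minimal rules are not regular. We show in Section~\ref{example} that this happens,
even for a virtually abelian group. We then give a procedure which stabilizes
whenever there is any regular confluent set of rules. No weaker hypothesis is
possible. This part of the paper is not difficult.

The second difficulty is more serious. One may have the right automaton and be
unable to tell. Critical pair analysis settles the matter for finite sets of rules,
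and axiom checking \cite[Chapter 5]{WP} settles it in the
\textit{shortlex}-automatic case. We give a test which also succeeds for every
presentation with the falsification by fellow traveller property (FFTP) of Neumann
and Shapiro \cite{NS}, and for every presentation with a geodesic automatic
structure and a regular confluent set of rules. Groups with FFTP are not known to
be automatic, or to have finite confluent rewriting systems (see \cite{DeC}), so
neither of the older tests is known to apply to them.

The known algorithms for a group with FFTP start from the fellow traveller constant
and a ball in the Cayley graph. Both can be guessed. The problem is to show that no
relation, as yet undiscovered, makes the guess wrong. Most of our work goes into
showing that finitely many computations with automata can rule this out
(Sections~\ref{trackers}--\ref{correctness}). The main result is
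Theorem~\ref{main}, and its consequences are in Corollary~\ref{consequences}.

We have not found a stopping rule which works for every presentation with a regular
confluent set of rules, nor shown that there is none. Section~\ref{future} says
exactly what is missing, and records the ideas we have borrowed.

\section{String rewriting and automata}

This section fixes notation and collects known facts.

\point{Words and rules.}
Let $A$ be a finite ordered alphabet with an involution $x\mapsto x^{-1}$. The
group $G$ is given as the quotient of $\Astar$ by finitely many relations $r=\eps$.
The words $r$ are the \textit{relators}, and they include $xx^{-1}$ for each
$x\in A$. We write $\overline w$ for the image of $w$ in $G$, $w^{-1}$ for the
formal inverse of $w$, and $w(i)$ for its prefix of length $i$, with $w(i)=w$ if
$i\ge|w|$. A pair $(u,v)$ is \textit{valid} if $\overline u=\overline v$. The valid
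pairs can be enumerated from the presentation.

Words are ordered first by length and then lexicographically. The least word
representing an element is its \textit{normal form}. Subwords of normal forms are
normal forms. A \textit{rule} is a valid pair $(u,v)$ with $u>v$. Given a set $R$
of rules, a word is \textit{irreducible} if it contains no left-hand side. Normal
forms are always irreducible, and we call $R$ \textit{complete} if nothing else is.
Since reduction terminates, this is the same as saying that $R$ is confluent and
defines $G$.

A rule $(u,v)$ is \textit{minimal} if $v$ and all proper subwords of $u$ are normal
forms. The set $U$ of minimal rules is complete. It is the set called $\mathsf P$
in \cite{ES1}.

\point{Regular relations.}\label{logic}
A relation on $\Astar$ is \textit{regular} if a finite state automaton accepts it,
reading the words in step, with the shorter ones padded at the end by a symbol
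$\$$. We let $\$$ represent $1\in G$. We use the following facts
\cite[Section 1.4]{WP}. A relation defined from regular relations by a first-order
formula is regular, and an automaton for it can be computed. The truth of a
first-order sentence about given regular relations is decidable. The order on
$\Astar$, and comparisons of length up to a fixed constant, are regular relations.
Also, the irreducible words for a regular set of rules form a regular language,
which can be computed.

\point{Ladders.}
Words $u$ and $v$ \textit{$k$-fellow travel} if $\overline{u(i)}$ and
$\overline{v(i)}$ are at most $k$ apart in the Cayley graph, for all $i$.

A \textit{cell} is a quadruple $(r,a,b,r')$ with $r,r'\in\Astar$ and
$a,b\in A\cup\{\$\}$. The words $r$ and $r'$ are its \textit{rungs}. It is
\textit{valid} if $a^{-1}rb=r'$ in $G$. We regard a finite set $T$ of cells as an
automaton, with an arrow labelled $(a,b)$ from $r$ to $r'$ for each cell, and with
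$\eps$ as initial and final state. If it accepts $(u,v)$, we say that $T$
\textit{joins} $u$ to $v$. A set of valid cells is a rule automaton in the sense of
\cite{ES1}, and joins only valid pairs.

Let $T_k$ be the set of all valid cells with rungs of length at most $k$. It joins
$u$ to $v$ if and only if $(u,v)$ is valid and the two words $k$-fellow travel. Let
$R_k$ be the regular set of all rules joined by $T_k$.

\begin{lemma}\label{bounded}
Given a regular set of valid pairs, there is a $k$ such that $T_k$ joins all of
them. So there is a regular complete set of rules if and only if some $R_k$ is
complete.
\end{lemma}
\begin{proof}
Take a trim automaton for the set. For each state $q$, fix a path to a final state,
and let its label, without padding, be $(\alpha_q,\beta_q)$. If an accepted path
for $(u,v)$ is at $q$ after $i$ steps, then $(u(i)\alpha_q,v(i)\beta_q)$ is
accepted. Hence $u(i)^{-1}v(i)=\alpha_q\beta_q^{-1}$ in $G$, and there are only
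finitely many such elements.
\end{proof}

We say that $(G,A)$ has \textit{FFTP with constant $k$} if every non-geodesic word
$k$-fellow travels with a shorter word for the same element. The asynchronous
definition gives the same property \cite{Elder}. FFTP implies that the set of all
geodesic words is regular \cite[Proposition 4.1]{NS}. The next lemma is a
synchronous form of a lemma in \cite{AL}.

\begin{lemma}\label{fftp complete}
If $(G,A)$ has FFTP with constant $k$, then $R_{2k+2}$ is complete.
\end{lemma}
\begin{proof}
A non-geodesic word is a left-hand side of $R_k$. Let $w$ be a geodesic which is
not a normal form. Write $w=pw'$, where $p$ is the longest common prefix of $w$ and
its normal form, and let $b$ be the next letter of the normal form. Then $b^{-1}w'$
is two letters longer than a geodesic. Shortening it at most twice gives a geodesic
$v$ which $2k$-fellow travels with it. Now $(w',bv)$ is a rule, and its two sides
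$(2k+2)$-fellow travel.
\end{proof}

\section{A motivating example}\label{example}

It is asked in \cite[Section 2]{ES2} whether the existence of a regular complete
set of rules forces $U$ to be regular. It does not.

\begin{proposition}\label{strict}
Let
\[
G=\langle a,b,t \mid ab=ba,\ tat^{-1}=b,\ tbt^{-1}=a\rangle,
\]
with the ordering $t<a<a^{-1}<b<b^{-1}<t^{-1}$. Then $(G,A)$ has FFTP, and so has a
regular complete set of rules. But $U$ is not contained in any regular set of valid
pairs.
\end{proposition}
\begin{proof}
Identify $a^pb^qt^j$ with $(p,q,j)\in\mathbb Z^3$. The Cayley graph is the usual
cubical grid. The letters $a$ and $b$ increase $p$ and $q$ respectively when $j$ is
even, and exchange roles when $j$ is odd. A non-geodesic path in the grid contains
two opposite steps. Deleting them gives a shorter path with the same ends, which
$2$-fellow travels with the original. This proves FFTP.

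A normal form is obtained by always taking the least letter which moves one closer
to the destination. Thus $ta^nb^n$, $a^nb^nt^{-1}$ and $a^nb^n$ are normal forms.
It follows that
\[
(ta^nb^nt^{-1},\ a^nb^n)
\]
is a minimal rule for each $n\ge1$. After $n+1$ letters its two sides are at
$(0,n,1)$ and $(n,1,0)$, which are $2n$ apart. Now apply Lemma~\ref{bounded}.
\end{proof}

In the procedure of Epstein and Sanders, each minimal rule is accepted by all but
finitely many of the successive rule automata \cite[Section 13]{ES1}. So these
automata never stabilize on this example.

\section{Trackers}\label{trackers}

FFTP and geodesic automatic structures have a common feature, which is all that our
certificate needs.

\begin{defn}
A \textit{tracker} with constant $k$ is a prefix-closed regular language $\Lambda$
of geodesics, containing $\eps$, with the following property. For each
$u\in\Lambda$ and $x\in A$, there is some $v\in\Lambda$ such that $T_k$ joins $ux$
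to $v$.
\end{defn}

Only one such $v$ is required. Two words of $\Lambda$ for the same element may be
arbitrarily far apart.

If $(G,A)$ has FFTP with constant $k$, then the set of all geodesics is a tracker
with constant $2k$, because $ux$ needs to be shortened at most twice. If $G$ has an
automatic structure over $A$ consisting of geodesics, then its prefix closure is a
tracker. Indeed, the prefix closure is again an automatic structure, and in an
automatic structure any two words ending at most one apart fellow travel with a
uniform constant \cite[Theorems 2.5.9 and 2.3.5]{WP}.

\point{Following a word.}\label{following}
Let $\Lambda$ be a tracker with constant $k$. For $u\in\Lambda$ and $x\in A$, put
$u\cdot x=ux$ if $ux\in\Lambda$. Otherwise let $u\cdot x$ be the least
$v\in\Lambda$ such that $T_k$ joins $ux$ to $v$. By \ref{logic}, the map
$u\mapsto u\cdot x$ has a regular graph. For a word $h$, define $u\cdot h$ by
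applying the letters of $h$ in turn. Then $u\cdot h$ is a geodesic for
$\overline{uh}$, and it $(k+1)|h|$-fellow travels with $u$.

If $S$ is a set of pairs of words, an \textit{$S$-move} replaces a subword $h$ of a
word by $h'$, where $(h,h')\in S$.

\begin{lemma}\label{tighten}
Suppose there is a tracker with constant $k$, and let $S$ contain all valid pairs
of words of length at most $k+1$. Then any word $\alpha$ can be changed to any
geodesic $\beta$ for the same element by $S$-moves, through words of length at most
$|\alpha|+k$.
\end{lemma}
\begin{proof}
First let $\gamma=a_1\cdots a_m$ and $\delta$ be any words such that
$|\delta|\le m$ and $T_k$ joins $\gamma$ to $\delta$, with rungs $r_0,\dots,r_m$.
The words
\[
\delta(i)\,r_i^{-1}\,a_{i+1}\cdots a_m\qquad(0\le i\le m)
\]
lead from $\gamma$ to $\delta$ by $S$-moves, and have length at most $m+k$.

Apply this to change $ux$ to $u\cdot x$, working along $\alpha$ from left to right.
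We arrive at $\eps\cdot\alpha\in\Lambda$ within the required bound.

It remains to change $u\in\Lambda$ to a geodesic $\beta$ for the same element,
through words of length at most $|\beta|+k$. We use induction on $|\beta|$, the
case $\beta=\eps$ being trivial. Write $\beta=\beta_0y$ with $y\in A$, and put
$v=u\cdot y^{-1}$. Then $|vy|=|u|$ and $T_k$ joins $u$ to $vy$. So we can change
$u$ to $vy$, and then, by induction, $v$ to $\beta_0$.
\end{proof}

\section{Certificates}\label{certificates}

We now list some properties of a tracker which can be checked without knowing the
group. None of them mentions distance in $G$.

\point{The data.}\label{data}
We are given:
\begin{enumerate}
\item a prefix-closed regular language $\Lambda$ containing $\eps$;
\item for each $x\in A$, a map $u\mapsto u\cdot x$ from $\Lambda$ to itself, with
regular graph;
\item a finite set $S$ of pairs of words, containing $(r,\eps)$ for each relator $r$;
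\item a finite set $T$ of valid cells, and another finite set $T'$ of cells;
\item an integer $e\ge0$.
\end{enumerate}
As before we extend the maps to words $h$, writing $u\cdot h$. Let $\sigma$ be the
greatest length of a word occurring in $S$, and put
\[
c=\sigma+e+2 .
\]
We say that $u\in\Lambda$ is \textit{close} to $u'\in\Lambda$ if $T$ joins $u$ to
$u'$. A letter $z$ is a \textit{descent} of $u$ if $|u\cdot z|=|u|-1$.

\begin{defn}\label{certificate}
These data form a \textit{certificate} if the following hold for all
$u,u'\in\Lambda$.
\begin{enumerate}
\item[(C1)] For each $x\in A$, $T$ joins $ux$ to $u\cdot x$, and the lengths of $u$
and $u\cdot x$ differ by at most one. If $ux\in\Lambda$, then $u\cdot x=ux$.
\item[(C2)] Close words have equal length. If $(h,h')\in S$, then $u\cdot h$ is
close to $u\cdot h'$.
\item[(C3)] Let $x\in A\cup\{\eps\}$ satisfy $|u\cdot x|=|u|$. Let $z$ be a descent
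of $u$ and $z'$ a descent of $u\cdot x$. Then there is a word $h$ such that
$(zh,xz')\in S$ and $|(u\cdot z)\cdot h(i)|<|u|$ for all $i\ge 0$.
\item[(C4)] Let $u$ be close to $u'$, and put $n=|u|$ and $j=\min(c,n)$. Let $s$ be
the formal inverse of the suffix of $u$ of length $j$. Then
$|u\cdot s(i)|=|u'\cdot s(i)|=n-i$ for $0\le i\le j$, and $T'$ joins $u\cdot s$ to
$u'\cdot s$.
\item[(C5)] Each cell $(r,a,b,r')$ of $T'$ has $a,b\in A$ and $|r|\le|r'|+2$.
Moreover $a^{-1}rb$ can be changed to $r'$ by $S$-moves, through words of length at
most $|r|+e$.
\end{enumerate}
A certificate is \textit{full} if $ux\in\Lambda$ whenever $u\in\Lambda$, $x\in A$
and $|u\cdot x|>|u|$. It is \textit{automatic} if closeness is an equivalence
relation on $\Lambda$ which is preserved by each map $u\mapsto u\cdot x$.
\end{defn}

\begin{lemma}\label{enumerate}
Given the presentation, one can enumerate its certificates, and decide of each
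whether it is full and whether it is automatic.
\end{lemma}
\begin{proof}
The words $h$, $h'$ and $s$ in (C2)--(C4) range over known finite sets. So
(C1)--(C4) are first-order sentences about regular relations. The same is true of
the two extra conditions, of prefix closure, and of the requirement that the given
graphs are graphs of maps from $\Lambda$ to itself. All of these are decidable by
\ref{logic}. Condition (C5) is a finite search. Finally, if the cells of $T$ are
valid, we will discover this by enumerating valid pairs.
\end{proof}

\begin{proposition}\label{existence}
Every tracker is the language of a certificate. If $(G,A)$ has FFTP, there is a
full certificate. If $G$ has a geodesic automatic structure over $A$, there is an
automatic certificate.
\end{proposition}
\begin{proof}
Let $\Lambda$ be a tracker with constant $k$, and put $\kappa=k+1$. Define
$u\cdot x$ as in \ref{following}. Choose $\sigma\ge7\kappa+1$ at least as large as
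the length of every relator. Let $S$ consist of all valid pairs of words of length
at most $\sigma$. Put
\[
K=2\kappa\sigma,\qquad T=T_K,\qquad e=k+2 .
\]
This determines $c$. Let $T'$ consist of the valid cells without padding whose
rungs are geodesics of length at most $K+2\kappa c$.

Conditions (C1) and (C2) follow from \ref{following}, since the words of $\Lambda$
are geodesic.

For (C3), let $n=|u|$. The geodesics $u\cdot z$ and $u\cdot xz'$ have length $n-1$
and $3\kappa$-fellow travel. Put $d=\min(2\kappa,n-1)$. Let $h$ label the path
which goes back $d$ steps along the first, crosses to the second by a geodesic, and
goes forward $d$ steps. Then $|h|\le7\kappa$, so $(zh,xz')\in S$. If $d=n-1$, the
crossing is empty. Otherwise it stays within $n-1-2\kappa+3\kappa/2$ of the
identity. In either case the whole path stays within $n-1$ of the identity, as
required.

In (C4), $u$ and $u'$ are geodesics for the same element, and $s$ retraces $u$.
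This gives the stated lengths. The words $u\cdot s$ and $u'\cdot s$ have the same
length, represent the same element, and $(K+2\kappa c)$-fellow travel. So $T'$
joins them.

In (C5), $r$ is a geodesic equal in $G$ to $ar'b^{-1}$, so $|r|\le|r'|+2$. The rest
is Lemma~\ref{tighten}.

If $\Lambda$ is the set of all geodesics, the certificate is full. If $\Lambda$ is
an automatic structure, start with $k$ so large that any two of its words for the
same element $k$-fellow travel. Closeness is then the same as equality in $G$, and
the certificate is automatic.
\end{proof}

\section{Correctness of a certificate}\label{correctness}

In this section we fix a certificate and prove that $\Lambda$ consists of
geodesics. We cannot argue in the Cayley graph, about which we know nothing yet.
Instead we build a set on which $G$ acts, one level at a time.

By (C1), $\eps\cdot u=u$ for all $u\in\Lambda$. By (C2), $u\cdot xx^{-1}$ is close
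to $u$, and so has the same length. It follows that each non-empty word in
$\Lambda$ has a descent, namely the inverse of its last letter.

\begin{defn}
We define $\equiv$ on $\Lambda$ by recursion on length. We have $u\equiv u'$ if $u$
and $u'$ have the same length and the same descents, and $u\cdot z\equiv u'\cdot z$
for each descent $z$.
\end{defn}

This is an equivalence relation. Consider the following statements about words
$u,u'\in\Lambda$.
\begin{enumerate}
\item[$\mathbf A(n)$] If $|u|=|u'|=n$, and $u\cdot z\equiv u'\cdot z$ for one
descent $z$ of $u$, then $u\equiv u'$.
\item[$\mathbf B(n)$] If $|u|=n$ and $u$ is close to $u'$, then $u\equiv u'$.
\item[$\mathbf C(n)$] If $u\equiv u'$, $x\in A$ and $\max(|u|,|u\cdot x|)=n$, then
$u\cdot x\equiv u'\cdot x$.
\end{enumerate}
They hold trivially for $n=0$. In the next three lemmas we fix $n\ge1$ and assume
that all three hold for every smaller value.

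\begin{lemma}\label{link}
Suppose that $|u|=|u'|=n$, that $z$ is a descent of $u$, and that
$u\cdot z\equiv u'\cdot z$. Let $x\in A\cup\{\eps\}$ satisfy $|u\cdot x|=n$, and
let $z'$ be a descent of $u\cdot x$. Then $u\cdot xz'\equiv u'\cdot xz'$.
Consequently $\mathbf A(n)$ holds.
\end{lemma}
\begin{proof}
Take $h$ as in (C3). All the words $(u\cdot z)\cdot h(i)$ have length less than
$n$. Repeated use of $\mathbf C$ therefore gives $u\cdot zh\equiv u'\cdot zh$. By
(C2), $u\cdot zh$ is close to $u\cdot xz'$, and $u'\cdot zh$ is close to
$u'\cdot xz'$. All four words thus have length $n-1$, and the first assertion
follows from $\mathbf B(n-1)$.

Taking $x=\eps$, we see that each descent $z'$ of $u$ is a descent of $u'$, with
$u\cdot z'\equiv u'\cdot z'$. Since $z$ is also a descent of $u'$, we may
interchange $u$ and $u'$. This proves $\mathbf A(n)$.
\end{proof}

The next step is the essential one. Two close words bound a thin ladder, but a
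filling of that ladder may rise above the level of its end. Condition (C4) lets us
move the end down by $c$ levels, at the price of widening the ladder. The wider
ladder can be filled in the part already built, because the rise is bounded
independently of the width.

\begin{lemma}\label{ladder}
$\mathbf B(n)$ holds.
\end{lemma}
\begin{proof}
Let $Y$ be the following labelled graph. Its vertices are the classes $[v]$ of
words $v\in\Lambda$ of length at most $n-1$. The \textit{level} of $[v]$ is $|v|$.
There is an edge labelled $x$ from $[v]$ to $[v\cdot x]$ whenever
$|v\cdot x|\le n-1$. By $\mathbf C$, neither the existence of this edge nor its
target depends on the representative. By (C2) and $\mathbf B$, the edge labelled
$x^{-1}$ leads back to $[v]$. The level changes by at most one along an edge.

Suppose that $(h,h')\in S$ and that $[v]$ has level at most $n-1-\sigma$. Then $h$
and $h'$ both label paths in $Y$ starting at $[v]$. These paths have the same end,
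by (C2) and $\mathbf B$. Hence:
\begin{quote}
$(*)$\quad If a path in $Y$ stays at levels at most $n-1-\sigma$, then an $S$-move
changes its label to the label of a path in $Y$ with the same ends.
\end{quote}

Now let $u$ be close to $u'$, with $|u|=n$. Take $j$ and $s$ as in (C4), and put
$v=u\cdot s$ and $v'=u'\cdot s$. We claim that $v\equiv v'$. If $j=n$, both words
are empty. Otherwise they have length $m=n-c$. Write $v=a_1\cdots a_m$ and
$v'=b_1\cdots b_m$. Let $r_0=\eps,r_1,\dots,r_m=\eps$ be the rungs by which $T'$
joins them. By (C5),
\[
|r_i|\le2(m-i).
\]
By (C1), $v$ and $v'$ label paths in $Y$ through the vertices $p_i=[v(i)]$ and
$q_i=[v'(i)]$, which have level $i$.

We show by induction on $i$ that $r_i$ labels a path in $Y$ from $p_i$ to $q_i$.
This is clear for $i=0$. If it holds for $i-1$, then $a_i^{-1}r_{i-1}b_i$ labels a
path from $p_i$ to $q_i$. By (C5), this word can be changed to $r_i$ by $S$-moves,
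through words of length at most
\[
\ell=2(m-i+1)+e .
\]
A path of length at most $\ell$ between two vertices of level $i$ stays at levels
at most
\[
i+\ell/2=m+1+e/2\le n-1-\sigma .
\]
So $(*)$ applies to each move in turn, and $r_i$ labels a path from $p_i$ to $q_i$.
For $i=m$ this says that $p_m=q_m$, which is our claim.

We now climb back up. By (C4), for $1\le i\le j$ the $i$-th letter of $s$ is a
descent of both $u\cdot s(i-1)$ and $u'\cdot s(i-1)$. By Lemma~\ref{link},
$\mathbf A$ is available for all lengths up to $n$. Applying it for $i=j,\dots,1$,
we obtain $u\equiv u'$.
\end{proof}

\begin{lemma}\label{edges}
$\mathbf C(n)$ holds.
\end{lemma}
\begin{proof}
Let $u\equiv u'$ and $\max(|u|,|u\cdot x|)=n$. If $x$ is a descent of $u$, the
conclusion is part of the definition of $\equiv$.

Next suppose that $|u|=n-1$ and $|u\cdot x|=n$. If $|u'\cdot x|<n$, then
$\mathbf C(n-1)$, applied with $u$ and $u'$ interchanged, gives $|u\cdot x|<n$. So
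$|u'\cdot x|=n$. By (C2) and $\mathbf B(n-1)$,
\[
(u\cdot x)\cdot x^{-1}\equiv u\equiv u'\equiv(u'\cdot x)\cdot x^{-1}.
\]
Now $\mathbf A(n)$ gives $u\cdot x\equiv u'\cdot x$.

Finally suppose that $|u|=|u\cdot x|=n$. Choose descents $z$ of $u$ and $z'$ of
$u\cdot x$. By Lemma~\ref{link}, $u\cdot xz'\equiv u'\cdot xz'$. These words have
length $n-1$, so $|u'\cdot x|\le n$. Also $x$ is not a descent of $u'$, because it
is not a descent of $u$. Therefore $|u'\cdot x|=n$, and $\mathbf A(n)$ applies
again.
\end{proof}

\begin{theorem}\label{sound}
Given a certificate, $\eps\cdot w$ is a geodesic representing $\overline w$, for
every $w\in\Astar$. In particular $\Lambda$ is a tracker, and $\overline w=1$ if
and only if $\eps\cdot w=\eps$.
\end{theorem}
\begin{proof}
By the three lemmas and induction, $\mathbf B(n)$ and $\mathbf C(n)$ hold for all
$n$. By $\mathbf C$, the free monoid $\Astar$ acts on $\Lambda/{\equiv}$. By (C2)
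and $\mathbf B$, each relator acts trivially. So $G$ acts, and $|\eps\cdot w|$
depends only on $\overline w$. By (C1) and the validity of $T$, the word
$\eps\cdot w$ represents $\overline w$. If $w_0$ is a geodesic for $\overline w$,
then (C1) gives
\[
|\eps\cdot w|=|\eps\cdot w_0|\le|w_0| .
\]
So $\eps\cdot w$ is geodesic. Each $u\in\Lambda$ equals $\eps\cdot u$, and (C1) now
shows that $\Lambda$ is a tracker.
\end{proof}

By a \textit{geodesic transversal} we mean a regular language of geodesics
containing exactly one word for each element of $G$.

\begin{corollary}\label{transversal}
From a full certificate, or from an automatic certificate, one can compute a
geodesic transversal. If there is a full certificate, then $\Lambda$ is the set of
all geodesics and $(G,A)$ has FFTP, with a constant which can be read off.
\end{corollary}
\begin{proof}
Suppose the certificate is full, and let $k$ bound the lengths of the rungs of $T$.
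If $u\in\Lambda$ and $ux$ is geodesic, then $|u\cdot x|>|u|$, so $ux\in\Lambda$. By
induction every geodesic is in $\Lambda$. Any other word has the form $uxw$, with
$u\in\Lambda$ and $ux$ not geodesic. The word $(u\cdot x)w$ is shorter by one or
two letters, and $(k+2)$-fellow travels with it. So FFTP holds with constant $k+2$.
Theorem~\ref{sound} solves the word problem, so we can compute $R_{2k+6}$. By
Lemma~\ref{fftp complete}, its irreducibles are the normal forms.

Suppose the certificate is automatic. By (C2), $G$ acts on the closeness classes.
Since $\eps\cdot u=u$, two words of $\Lambda$ for the same element are close. The
converse holds because $T$ is valid. The least words of the closeness classes form
a computable regular language by \ref{logic}, and they are geodesic by
Theorem~\ref{sound}.
\end{proof}

\section{Our version of Knuth--Bendix}\label{procedure}

We still need a way to compare a set of rules with a geodesic transversal, whose
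words need not fellow travel with the normal forms. We do this by counting. The
\textit{growth series} of a language is $\sum_m a_mX^m$, where $a_m$ is the number
of its words of length $m$. The growth series of $(G,A)$ is that of the normal
forms.

\begin{lemma}\label{count}
A set of rules is complete if and only if its irreducible words have the growth
series of $(G,A)$. Given a geodesic transversal, one can therefore decide whether a
regular set of rules is complete.
\end{lemma}
\begin{proof}
The irreducibles include the normal forms, and there are finitely many words of
each length. This proves the first assertion. A geodesic transversal has the growth
series of $(G,A)$. The growth series of a regular language is a rational function
which can be computed from an automaton, so the two series can be compared.
\end{proof}

\point{The main loop.}\label{loop}
Fix an effective enumeration of all valid pairs, and let $E_n$ consist of the first
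$n$ of them. Let $T_{k,n}$ be the set of cells $(r,a,b,r')$ with rungs of length at
most $k$ such that $(a^{-1}rb,r')\in E_n$, padding symbols being deleted. For fixed
$k$, we have $T_{k,n}=T_k$ when $n$ is large. Let $R_{k,n}$ be the set of pairs
$(u,v)$ with $u>v$ which are joined by $T_{k,n}$. The $n$-th pass is as follows.
\begin{enumerate}
\item Find the least $k\le n$ such that no pair in $E_n$ consists of two distinct
$R_{k,n}$-irreducible words. If there is none, take $k=n$. Put $R[n]=R_{k,n}$.
\item Let $L$ be the language of $R[n]$-irreducibles. Let $U[n]$ be the set of
pairs $(u,v)$ joined by $T_{n,n}$ such that $u\in(LA\cap AL)\setminus L$ and
$v\in L$.
\item If we do not yet have a geodesic transversal, advance each of two searches by
one step. The first enumerates certificates, looking for one which is full or
automatic. The second is the classical Knuth--Bendix process. If either ends, it
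gives us a geodesic transversal.
\item If we have a geodesic transversal, test $R[n]$ by Lemma~\ref{count}. If it is
complete, \textit{stop}.
\end{enumerate}
After a stop we regard $R[n]$ as fixed for ever. Step (2) may still be repeated for
larger $n$, if the minimal rules are wanted.

We can now state and prove our main result.

\begin{theorem}\label{main}
Apply the procedure of \ref{loop} to any finite presentation of a group $G$, with
any ordering of the generating set $A$.
\begin{enumerate}
\item The sequence $R[n]$ stabilizes if and only if $(G,A)$ has a regular complete
set of rules. If it stabilizes, its final value is complete.
\item If the set $U$ of minimal rules is regular, then $U[n]=U$ for all large $n$.
\item If the procedure stops, its output is complete. It does stop in each of the
following cases:
\begin{enumerate}
\item $(G,A)$ has FFTP;
\item $(G,A)$ has a regular complete set of rules and a geodesic automatic
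structure, for example if it is \textit{shortlex}-automatic;
\item $(G,A)$ has a finite complete set of rules.
\end{enumerate}
\end{enumerate}
There are presentations in case \textup{(3a)} for which $U$ is not regular.
\end{theorem}
\begin{proof}
By Corollary~\ref{transversal} and Lemma~\ref{count}, the procedure stops only with
a complete set of rules. So in proving (1) we may assume that it does not stop.

Suppose there is a regular complete set. By Lemma~\ref{bounded}, there is a least
$k_0$ such that $R_{k_0}$ is complete. For large $n$ we have $R_{k,n}=R_k$ for all
$k\le k_0$. For each $k<k_0$ there is an $R_k$-irreducible word $u$ different from
its normal form $v$. Once $(u,v)\in E_n$, Step (1) rejects $k$. It does not reject
$k_0$. Hence $R[n]=R_{k_0}$ for large $n$.

Conversely, suppose that $R[n]=R$ for all large $n$, and that some $R$-irreducible
word $u$ differs from its normal form $v$. For large $n$ we have $(u,v)\in E_n$, so
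no value of $k$ can have passed the test in Step (1). Thus $R=R_{n,n}$ for large
$n$. But $R_{n,n}$ eventually contains the rule $(u,v)$, a contradiction. This
proves (1).

If $U$ is regular, then by (1) the language $L$ of Step (2) is eventually the set
of normal forms. Then $U[n]$ consists of the minimal rules joined by $T_{n,n}$. By
Lemma~\ref{bounded}, this is all of $U$ when $n$ is large. This proves (2).

In each case of (3) there is a regular complete set of rules. In case (a) this is
Lemma~\ref{fftp complete}, and for \textit{shortlex}-automatic groups it is proved
in \cite{ES1,ES2}. So $R[n]$ is eventually complete. In cases (a) and (b) the first
search in Step (3) ends, by Lemma~\ref{enumerate} and Proposition~\ref{existence}.
In case (c) the classical process ends \cite[Chapter 2]{Sims}. Therefore Step (4)
eventually succeeds.

The last assertion is Proposition~\ref{strict}.
\end{proof}

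\begin{corollary}\label{consequences}
\mbox{}
\begin{enumerate}
\item There is an algorithm which halts on a finite presentation if and only if
$(G,A)$ has FFTP. When it halts it gives a fellow traveller constant, automata for
the geodesics and for the normal forms, and the growth series.
\item There is one algorithm which, given a finite presentation and a word, solves
the word problem whenever the group has a tracker over some finite generating set.
This includes all groups having FFTP for some finite generating set.
\item For presentations with FFTP or with a geodesic automatic structure, it is
decidable whether a given regular set of rules is complete. For these presentations
there is an algorithm which halts if and only if $U$ is regular, and then produces
an automaton for $U$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), search for a full certificate, and use Proposition~\ref{existence} and
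Corollary~\ref{transversal}. For (2), enumerate the presentations obtainable by
Tietze transformations, keeping track of the isomorphisms, and search all of them
in parallel for a certificate. Then use Theorem~\ref{sound}.

The first part of (3) follows from Proposition~\ref{existence},
Corollary~\ref{transversal} and Lemma~\ref{count}. For the second, wait for the
procedure to stop. From then on $U[n]\subset U$. Equality holds exactly when each
word of $(LA\cap AL)\setminus L$ is a left-hand side of $U[n]$, and this is
decidable. By Theorem~\ref{main}, equality eventually holds if and only if $U$ is
regular.
\end{proof}

Part (1) cannot be improved to a decision procedure for FFTP. Every presentation of
the trivial group has FFTP, so such a procedure, followed by ours, would decide
whether a presentation defines the trivial group. This is impossible \cite{Rabin}.
For the same reason, the stopping time in Theorem~\ref{main} has no recursive bound
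in terms of the size of the presentation.

\section{What came before, and what is left}\label{future}

\point{Earlier work.}
The use of word differences to organize Knuth--Bendix comes from Epstein, Holt and
Rees \cite{EHR}. Holding infinitely many rules in one automaton, and obtaining that
automaton as a limit, are the themes of \cite{ES1,ES2}. Part (2) of
Theorem~\ref{main} recovers the conclusion of \cite{ES2} for our procedure. The
stopping assertions for \textit{shortlex}-automatic groups and for finite sets of
rules could also be had from the older tests. Step (1) of our loop is an instance
of identification in the limit in the sense of Gold \cite{Gold}. Hayashi
\cite{Hayashi} gave an earlier completion procedure which stops for certain
infinite sets of relations. We have not compared his class of presentations with
ours.

The condition that some $R_k$ be complete is essentially the \textit{shortlex}
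falsification by fellow traveller property of Asencio-Mart\'in and L\'opez-Larios
\cite{AL}. DeClerk \cite{DeC} obtains a geodesic autostackable structure from FFTP.
These results assert that certain automata exist for a group known to have the
property. They do not address verification from a presentation.

Condition (C3) is a form of Cannon's almost convexity \cite{Cannon}. Elder
\cite{Elder} showed that FFTP implies almost convexity and type $F_3$, and our way
of moving a ladder down before filling it owes something to his arguments. Building
a space one sphere at a time from local conditions is a familiar method in
non-positive curvature; see for example \cite{CCHO}. Lemma~\ref{count} is a variant
of Thurston's observation that the growth function of a finitely presented group
solves its word problem; see \cite[Section 3]{Bodart}.

\point{Efficiency.}
The procedure of \cite{ES1} was designed to save space in real computations. Ours
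was designed to show what can be computed, and it has not been implemented. The
stopping test is independent of Step (1), and can be applied to any regular set of
rules, however it was found.

\point{The remaining problem.}
One would like a procedure which stops with a complete set of rules on every
presentation that has a regular one. This remains open, even when $U$ is assumed
regular. It is equivalent to finding an algorithm which computes the growth series,
as a rational function, from such a presentation. A regular complete set of rules
gives the series, and conversely the series gives a stopping test for $R[n]$ by
Lemma~\ref{count}.

Our argument uses a tracker to follow a word along an edge in a single fellow
travelling step. This is what keeps the ladder in (C4) of bounded width. With an
arbitrary regular complete set of rules, the corresponding reduction may take
unboundedly many steps, and we have no substitute for (C4).

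\end{document}
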